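\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{open}[thm]{Open Problem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{constr}[thm]{}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ISone}{\mathrm{I}\Sigma_1}
\newcommand{\TA}{Th(\N)}

\begin{document}

\title[Fermat's Last Theorem for total exponentials]{Fermat's Last Theorem and Catalan's Conjecture for Total Weak Exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03F30 (Primary), 03C62, 03H15, 11U10 (Secondary)}
\keywords{weak exponentials, nonstandard models, Fermat's Last Theorem, Catalan's Conjecture}

\begin{abstract}
Glivick\'y and Kala found a model of true arithmetic with a partial exponential $e$ which obeys their axioms $Exp$ and violates Fermat's Last Theorem. They asked over which arithmetical theories such an $e$ can be total.

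We prove that it can be total over every consistent extension of $\ISone$. In fact, every countable nonstandard model of $\ISone$ carries a total $e$ satisfying $Exp$ such that $e(a,n)+e(b,n)=e(c,n)$ has cofinally many primitive solutions for every $n$ without a standard divisor greater than $2$. Over true arithmetic, no other exponent can have a solution.

In every infinite cardinality we also construct a model of true arithmetic with such an exponential for which Catalan's Conjecture holds. This separates the two statements without the ABC conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Fermat's Last Theorem (FLT) is true \cite{Wil95,TW95}, but several weak arithmetics do not prove it. Shepherdson \cite{She64} showed that the case $n=3$ is independent of open induction, and Ko\l odziejczyk \cite{Kol11} did the same for sharply bounded induction. More recently, Kovalyov \cite{Kov23} obtained this independence for open induction in a language with a total power function (see \cite{Jer24,Kov26} for related theories). In all these models FLT fails at a standard exponent, so their addition and multiplication already satisfy a false sentence.

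Glivick\'y and Kala \cite{GK17} proposed to keep addition and multiplication as strong as possible and to weaken only the exponential. They expand a model $\B$ of arithmetic by a function $e$ subject to a set $Exp$ of axioms, which consists of the laws of exponents and a coding condition. Their main theorem \cite[Theorem 4.8]{GK17} gives a model of $\TA+Exp$ in which
\begin{equation}\tag{$F_n$}
e(a,n)+e(b,n)=e(c,n)
\end{equation}
has cofinally many solutions for cofinally many $n$, all of them congruent to $1$ modulo every positive standard number. Under the ABC conjecture, they also prove Catalan's Conjecture for $e$ in $\TA+Exp$.

Their function $e(x,y)$ is defined only for $y$ in a proper substructure of $\B$, which does not satisfy open induction. They ask for which theories there is a model with a \emph{total} exponential violating FLT, and in particular whether $\TA$ is such a theory \cite[Open Problem 4.9]{GK17}. They also ask whether a total exponential can be non-diagonal, that is, whether $e(q,y)$ with $q$ prime can have a prime factor other than $q$ \cite[Open Problem 6.2]{GK17}. We know of no earlier solution to either problem.

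\medskip

In this paper we solve both problems and determine exactly which exponents can occur. Call $n$ \emph{admissible} if it has no standard divisor greater than $2$. For example, all nonstandard primes are admissible. In a model of $\TA+Exp$, Wiles's theorem excludes positive solutions of $(F_n)$ for every inadmissible $n$.

We show that this is the only obstruction. \emph{Every countable nonstandard model of $\ISone$ has a total exponential satisfying $Exp$ for which $(F_n)$ has cofinally many primitive solutions for all admissible $n$ at once} (Theorem \ref{thm:FLT}). Consequently, ``$S+Exp+e$ is total'' does not prove FLT for $e$ for any arithmetical theory $S$ consistent with $\ISone$. The theory $S$ need not be sound.

Next we remove the ABC conjecture from the separation of the two Diophantine statements. \emph{In every infinite cardinality there is a model of $\TA+Exp$ with $e$ total in which $(F_n)$ is solvable exactly for the admissible $n$, while Catalan's Conjecture for $e$ holds} (Theorem \ref{thm:Catalan}). As in \cite{GK17}, each function $x\mapsto e(x,y)$ is definable in the underlying model.

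One feature of \cite[Theorem 4.8]{GK17} is not retained: there the same triples work for infinitely many exponents, while our triples depend on $n$. In Section \ref{sect:limits} we show that a total exponential over $\TA$ with this feature would refute the uniformity conjecture for rational points on curves. We also show that a counterexample over $\TA$ cannot be monotone in the base.

\medskip

The description of exponentials by matrices acting on prime factorizations comes from \cite{GK17}, as does the idea of giving the three powers a large common factor. We pass from finitely generated subrings to the whole model by the ``forth'' argument of Friedman's self-embedding theorem \cite{Fri73} (see \cite{BE18} for $\ISone$). Section \ref{sect:Catalan} uses the well-known self-embeddings of iterated ultrapowers (cf.\ \cite{Gai76,DN15}). The main new steps are Propositions \ref{pro:ext}, \ref{pro:rho} and \ref{pro:E}.

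\section{Preliminaries}

Throughout, $\N=\{0,1,\dots\}$, and $\B$ is a model of $\ISone$ in the language $L=\langle 0,1,+,\cdot,\leq\rangle$, with universe $B$. We write $D$ for the ordered ring $B\cup -B$, $F$ for its fraction field, and $G$ for the multiplicative group of positive elements of $F$. The word ``finite'' always has its external meaning. Objects which are finite in the sense of $\B$ are called \emph{coded}.

\begin{constr}{\bf Arithmetic in $\B$.}
We freely use coded sums and products, the definable power $x^y$, prime factorization, the Chinese remainder theorem, B\'ezout's identity for coded sequences, and the existence of arbitrarily long coded sequences of distinct primes. In particular, $D$ is a B\'ezout domain.

We also use that $\ISone$ has a $\Sigma_1$ satisfaction predicate $\mathrm{Sat}$ for $\Sigma_1$-formulas, proves $\Sigma_1$-collection, and codes all bounded $\Sigma_1$-definable sets \cite[Chapter I]{HP93}. These facts give the following standard saturation property.
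\end{constr}

\begin{lm}\label{lm:sat}
Let $\B$ be nonstandard, $\bar a$ a finite tuple from $B$, and $(\varphi_i,\psi_i)_{i\in\N}$ a primitive recursive sequence of pairs of $\Sigma_1$-formulas. If the set $\{\psi_i(\bar x,\bar a);\ \B\models\varphi_i(\bar a)\}$ is finitely satisfiable in $\B$, then it is realized in $\B$.
\end{lm}

\begin{proof}
Let $s$ code the set of those $i$ below some nonstandard bound for which $\mathrm{Sat}(\varphi_i,\bar a)$ holds. By collection, the formula $(\exists\bar x)(\forall i<k)(i\in s\to\mathrm{Sat}(\psi_i,\bar x,\bar a))$ is $\Sigma_1$. It holds for all standard $k$, so by $\Sigma_1$-induction it holds for some nonstandard $k$.
\end{proof}

\begin{constr}{\bf Exponentials.}
A \emph{total exponential} on $\B$ is a function $e:B\times B\to B$ satisfying the following axioms of \cite{GK17}:
\begin{enumerate}[({e}1)]
\item $e(x,y)=1$ if and only if $x=1$ or $y=0$;
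\item $e(x,y)\neq0$ for $x\neq0$;
\item $e(x,1)=x$;
\item $e(x,y+z)=e(x,y)e(x,z)$;
\item $e(\prod_{i<l}x_i,y)=\prod_{i<l}e(x_i,y)$ for every coded sequence $(x_i)_{i<l}$;
\item $e(e(x,y),z)=e(x,yz)$;
\item the sequence $(e(x,y))_{x<b}$ is coded, for all $b$ and $y$.
\end{enumerate}
The remaining axiom of $Exp$ says that the exponents form a substructure satisfying Presburger arithmetic. It holds automatically when $e$ is total. We extend $e$ to bases in $G$ by $e(a/c,y)=e(a,y)/e(c,y)$. Note that $e(x,k)=x^k$ for standard $k$.

We say that $(F_n)$ is \emph{cofinally solvable} if for every $K\in B$ it has a solution with $a,b,c>K$ which is primitive, i.e., $\gcd(a,b,c)=1$. Distinct positive primitive triples are pairwise linearly independent.

Call $m\in B$ \emph{rough} if it has no standard prime divisor. The admissible elements are exactly those of the form $m$ or $2m$ with $m$ rough.
\end{constr}

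\begin{lm}\label{lm:adm}
Let $e$ be a total exponential on $\B$.
\begin{enumerate}[a)]
\item If $(F_{2m})$ is cofinally solvable for all nonstandard rough $m$, then $(F_n)$ is cofinally solvable for all admissible $n$.
\item If $\B\models\TA$ and $n$ is not admissible, then $(F_n)$ has no positive solution.
\end{enumerate}
\end{lm}

\begin{proof}
a) The triples $(t^2-1,2t,t^2+1)$ with $t$ even solve $(F_2)$. If $(a,b,c)$ solves $(F_{2m})$, then $(a^2,b^2,c^2)$ solves $(F_m)$.

b) If $n=km$ with $k>2$ standard, then $(F_n)$ reads $e(a,m)^k+e(b,m)^k=e(c,m)^k$. FLT for the exponent $k$ belongs to $\TA$.
\end{proof}

Part b) was observed for $k=3$ in the introduction of \cite{GK17}.

\begin{constr}{\bf Triangular matrices.}
For $d\in B$, let $T_d(B)$ be the semiring of coded upper triangular matrices $(M_{ij})_{0\le i,j\le d}$ with entries in $B$. The ring $T_d(D)$ is defined in the same way. We say that $M$ is \emph{primitive} if its top row satisfies $\gcd(M_{00},\dots,M_{0d})=1$. Homomorphisms of semirings are required to preserve $0$ and $1$.
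\end{constr}

\section{General construction}\label{sect:general}

In this section $\B$ may be standard. We show how a homomorphism into $T_d(B)$ with a primitive value produces solutions of Fermat's equation.

The idea is visible for $d=1$. Suppose that $y\mapsto\left(\begin{smallmatrix}f(y)&g(y)\\0&f(y)\end{smallmatrix}\right)$ is a homomorphism $B\to T_1(B)$, and that $\alpha f(n)=1+\beta g(n)$ with $\alpha,\beta\in B$. Put $s=2^{f(n)}+3^{f(n)}$. Define $e(q,y)=q^{f(y)}s^{\beta g(y)}$ for $q=2,3$, and $e(p,y)=p^{f(y)}$ for the other primes. Since $s$ is coprime to $6$, the laws of exponents hold, and
$$e(2,n)+e(3,n)=s^{1+\beta g(n)}=e(s^\alpha,n).$$
To treat all admissible exponents, we define $e$ on longer and longer initial segments of the primes, and we use Pythagorean triples.

\begin{constr}{\bf Exponentials of bounded level.}
For $2\le\ell\in B$, let $G_\ell\subseteq G$ be the group of all coded products $\prod_{p\le\ell}p^{a_p}$, where $p$ runs over primes and $a_p\in D$. A \emph{coded endomorphism} of $G_\ell$ is a map $\prod p^{a_p}\mapsto\prod g_p^{a_p}$, where $(g_p)_{p\le \ell}$ is a coded sequence in $G_\ell$. Such maps preserve coded products and are determined by their values at primes. They are closed under composition and under pointwise multiplication.

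Let $\Lambda$ be a commutative semiring. A \emph{$\Lambda$-exponential of level $\ell$} is a map $e:G_\ell\times\Lambda\to G_\ell$ such that each $e(\cdot,y)$ is a coded endomorphism sending primes into $B$, and (e3), (e4), (e6) hold. It is enough to check these three identities at prime bases.
\end{constr}

\begin{lm}\label{lm:union}
Suppose that $e:G\times B\to G$ restricts to a $B$-exponential of level $\ell$ for cofinally many $\ell$. Put $e(0,0)=1$ and $e(0,y)=0$ for $y>0$. Then $e$ is a total exponential on $\B$.
\end{lm}

\begin{proof}
A coded endomorphism which sends primes into $B$ sends $B\cap G_\ell$ into $B$. Any bounded set of positive elements of $B$ lies in one of the given groups $G_\ell$, so (e2)--(e7) hold for non-zero bases. We have $e(1,y)=1$, and $e(x,0)=1$ by (e4). For $x>1$ and $y>0$ we have $e(x,y)=x\,e(x,y-1)>1$. This gives (e1). The instances with base $0$ are immediate.
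\end{proof}

\begin{pro}\label{pro:ext}
Let $e$ be a $\Lambda$-exponential of level $\ell$, and let $n=2+n'$ with $n'\in\Lambda$. Let $\rho:\Lambda\to T_d(B)$ be a homomorphism such that $\rho(n)$ is primitive. Then, for every sufficiently large $\ell'$, $e$ extends to a $\Lambda$-exponential of level $\ell'$ with the following properties.
\begin{enumerate}[a)]
\item There are $\xi,\eta\in G_{\ell'}$ with $e(\xi,n)^2+e(\eta,n)^2=1$. In lowest terms, both numerators and both denominators have a prime factor greater than $\ell$.
\item For every prime $\ell<p\le\ell'$ and every $y\in\Lambda$, all prime factors of $e(p,y)$ exceed $\ell$, and the exponent of $p$ in $e(p,y)$ is a diagonal entry of $\rho(y)$.
\end{enumerate}
\end{pro}

\begin{proof}
\emph{The exponents.} Put $M=\rho(n)=2I+\rho(n')$. Since $M$ is primitive and $M_{00}\geq2$, the sum $\mu=\sum_{j\geq1}M_{0j}$ is positive. By B\'ezout's identity there are coded vectors $v^1,\dots,v^4\in D^{d+1}$ such that the vectors $w^s=Mv^s$ satisfy
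$$w^1_0=w^3_0=1,\qquad w^2_0=w^4_0=-1.$$
Adding a large multiple of $(-\mu,M_{00},\dots,M_{00})$ to $v^s$ does not change $w^s_0$. So we may assume that $v^s_0<0$ and that $v^s_i>0$ for $i\geq1$. As $M$ is upper triangular with positive diagonal, also $w^s_i>0$ for $i\geq1$.

\emph{The bases.} Choose a coded family of distinct primes $q_{s,i}>\ell$, for $1\le s\le4$ and $1\le i\le d$. Put
$$P=\prod_{p\le\ell}p,\qquad A_s=\prod_{i=1}^dq_{s,i}^{\,w^s_i},\qquad A=A_1A_2,\qquad C=e(P,n)A_3A_4.$$
We have $e(P,n)=P^2e(P,n')$. Hence $4\mid C$, the number $A$ is coprime to $C$, and the primes dividing $AC$ are exactly the $q_{s,i}$ and the primes $p\le\ell$. Choose $t>1$ with
$$t\equiv1+A\pmod{A^2},\qquad t\equiv C/2\pmod{C^2}.$$
Define positive elements of $B$, not necessarily prime, by
$$q_{1,0}=\frac{t^2-1}{A},\qquad q_{3,0}=\frac{2t}{C},\qquad q_{2,0}=q_{4,0}=t^2+1.$$
Modulo the odd number $A$ we have $q_{1,0}\equiv Cq_{3,0}\equiv t^2+1\equiv2$. Modulo $C/2$, which has the same prime factors as $C$, we have $-Aq_{1,0}\equiv q_{3,0}\equiv t^2+1\equiv1$. So every $q_{s,0}$ is coprime to $AC$.

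\emph{The extension.} Let $\ell'$ exceed all $q_{s,i}$ with $0\le i\le d$. Define
$$e(q_{s,j},y)=\prod_{i=0}^jq_{s,i}^{\,\rho(y)_{ij}}\quad\text{for }1\le j\le d,$$
and put $e(p,y)=p^{\rho(y)_{00}}$ for the remaining primes $\ell<p\le\ell'$. For each $y$, these values and the old ones form a coded sequence, so they determine a coded endomorphism of $G_{\ell'}$.

All prime factors of $q_{s,0}$ are among the remaining primes. This gives b), and it shows that the displayed formula also holds for $j=0$. Writing $q_s^{\,v}=\prod_{i=0}^dq_{s,i}^{\,v_i}$, we therefore have
$$e(q_s^{\,v},y)=q_s^{\,\rho(y)v}\qquad\text{for all coded }v\in D^{d+1}.$$
Both $\rho$ and $y\mapsto\rho(y)_{00}$ are homomorphisms, and $\Lambda$ is commutative. So (e3), (e4) and (e6) hold at all the new primes.

\emph{The solution.} Put $\xi=q_1^{\,v^1}q_2^{\,v^2}$ and $\eta=P\,q_3^{\,v^3}q_4^{\,v^4}$. Then
$$e(\xi,n)=\frac{Aq_{1,0}}{q_{2,0}}=\frac{t^2-1}{t^2+1},\qquad e(\eta,n)=\frac{Cq_{3,0}}{q_{4,0}}=\frac{2t}{t^2+1},$$
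and the squares of these numbers add up to $1$. By the signs of the $v^s_i$, the numerators of $\xi$ and $\eta$ are divisible by $q_{1,1}$ and $q_{3,1}$, respectively, and both denominators are divisible by $t^2+1$. This proves a).
\end{proof}

\begin{rmk}\label{rmk:clear}
Let $\xi,\eta$ be as in a), let $c$ be their least common denominator, and put $a=\xi c$, $b=\eta c$. Then $\gcd(a,b,c)=1$, $a,b,c>\ell$, and $e(a,2n)+e(b,2n)=e(c,2n)$.
\end{rmk}

\section{Violation of FLT}\label{sect:FLT}

Let $\B\models\ISone$ be nonstandard. For each nonstandard rough $n$, we want a homomorphism $\rho:B\to T_d(B)$ with $\rho(n)$ primitive.

We first construct $\rho$ on a finitely generated subring of $D$. We regard its elements as functions on a variety and send each of them to a truncated Taylor series. There are two requirements. The Taylor coefficients of finitely many given elements of $B$ must be non-negative, which we arrange by moving in a direction in which these elements grow. The coefficients of $n$ must be coprime, which is possible because a non-zero function on a smooth variety vanishes to finite order at each point.

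\begin{lm}\label{lm:der}
Let $K$ be an ordered field which is finitely generated over $\Q$, and let $y_1,\dots,y_s\in K$ be greater than all integers. Then there is a derivation $\partial:K\to K$ with $\partial y_i>0$ for all $i$.
\end{lm}

\begin{proof}
Let $x=(x_1,\dots,x_r)$ be a transcendence basis of $K$. Extend the derivations $\partial/\partial x_j$ to $K$, and put $a_{ij}=\partial y_i/\partial x_j$. Suppose that no $K$-linear combination of these derivations works. By Gordan's alternative for linear inequalities, which holds over any ordered field, there are $c_i\in K$ with
\begin{equation}\label{eq:gordan}
c_i\geq0,\qquad\sum_ic_i=1,\qquad\sum_ic_ia_{ij}=0\quad\text{for all }j.
\end{equation}
Clearing denominators in the minimal polynomial of $y_i$ over $\Q(x)$ gives $P_i\in\Z[X,Y]$ with
\begin{equation}\label{eq:implicit}
P_i(x,y_i)=0,\qquad \frac{\partial P_i}{\partial Y}(x,y_i)\neq0,\qquad \frac{\partial P_i}{\partial X_j}(x,y_i)+a_{ij}\frac{\partial P_i}{\partial Y}(x,y_i)=0.
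\end{equation}

Regard \eqref{eq:gordan} and \eqref{eq:implicit} as a system in the unknowns $x_j,y_i,a_{ij},c_i$. For every $k\in\N$ it has a solution in $K$ with all $y_i>k$. By Tarski's theorem it has such a solution in $\mathbb R$. Semialgebraic choice gives a real solution depending semialgebraically on a parameter $t>0$, with $y_i(t)>t$ for all $i$. For large $t$, a semialgebraic function is differentiable and its derivative has constant sign (see \cite{vdD98} for these facts). So $y_i'(t)>0$ for all $i$ and all large $t$.

On the other hand, differentiating $P_i(x(t),y_i(t))=0$ and using \eqref{eq:implicit} gives $y_i'=\sum_ja_{ij}x_j'$. Then $\sum_ic_iy_i'=0$ by \eqref{eq:gordan}, a contradiction.
\end{proof}

We shall use the following consequence of resolution of singularities \cite{Hir64}. \emph{Let $O\supseteq\Q$ be a valuation ring with maximal ideal $\mathfrak M$, and let $R\subseteq O$ be a finitely generated ring. Then there is a local ring $R'$ of a point on a smooth $\Q$-variety such that $R\subseteq R'\subseteq O$, the rings $R$ and $R'$ have the same fraction field, and the maximal ideal of $R'$ is $R'\cap\mathfrak M$.} To obtain $R'$, resolve $\mathrm{Spec}(R\otimes\Q)$ and apply the valuative criterion of properness. The point need not be closed.

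Such a ring $R'$ is regular and formally smooth over $\Q$. The module $\Omega_{R'/\Q}$ is free of finite rank. Since the residue field has characteristic $0$, the differentials of a regular system of parameters form part of a basis of this module \cite[\S\S25, 28, 30]{Mat86}.

\medskip

For the next two lemmas, fix a nonstandard rough $n$ and a finite set $Y\subseteq B$ containing $n$. Let $R=\Z[Y]\subseteq D$. By a \emph{positive jet} we mean a ring homomorphism
$$\sigma:R\to D[t]/(t^{k+1}),\qquad\sigma(y)=y+\sigma_1(y)t+\dots+\sigma_k(y)t^k,$$
where $1\le k\in\N$ and $\sigma_j(y)\geq0$ for all $j$ and all $y\in Y$.

\begin{lm}\label{lm:jet}
For every maximal ideal $\mathfrak m$ of $D$ containing $n$, there is a positive jet $\sigma$ whose last coefficient satisfies $\sigma_k(n)\notin\mathfrak m$.
\end{lm}

\begin{proof}
The localization $O=D_{\mathfrak m}$ is a local B\'ezout domain, hence a valuation ring. Let $\mathfrak M$ be its maximal ideal. As $n$ is rough, no standard prime lies in $\mathfrak m$, and so $\Q\subseteq O$. Take $R'$ as above, with maximal ideal $\mathfrak n$ and regular system of parameters $u_1,\dots,u_r$.

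Since $0\neq n\in\mathfrak n$, we have $n\in\mathfrak n^k\setminus\mathfrak n^{k+1}$ for some standard $k\geq1$. Thus $n=H(u_1,\dots,u_r)$ for a form $H$ of degree $k$ over $R'$ which is non-zero modulo $\mathfrak n$. The residue field has characteristic $0$, so there are $\lambda_i\in\Z$ with $H(\lambda_1,\dots,\lambda_r)\notin\mathfrak n$. Choose a derivation $\delta:R'\to R'$ with $\delta u_i=\lambda_i$.

Lemma \ref{lm:der} gives a derivation $\partial$ of the fraction field of $R$ which is positive on the nonstandard elements of $Y$. Since $\Omega_{R'/\Q}$ is finitely generated, $g\,\partial(R')\subseteq R'$ for some non-zero $g\in R'$. After replacing $\partial$ by $ng^2\partial$, we also have $\partial(R')\subseteq\mathfrak n$.

We now construct a homomorphism $\sigma:R'\to O[t]/(t^{k+1})$, one coefficient at a time. Modulo $t^2$, put
$$\sigma(y)=y+(\delta y+N_1\partial y)\,t.$$
Here $N_1\in B$ is so large that the coefficient of $t$ is positive for all nonstandard $y\in Y$. Such an $N_1$ exists because $B$ is cofinal in $F$. Suppose that $\sigma$ is defined modulo $t^j$, where $2\le j\le k$. By formal smoothness it lifts to a homomorphism modulo $t^{j+1}$. Adding $N_jt^j\partial$ to the lift gives another homomorphism, and for large $N_j\in B$ the coefficient of $t^j$ becomes positive for all nonstandard $y\in Y$. For standard $y$ we have $\sigma(y)=y$ automatically.

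Modulo $\mathfrak M$, the series $\sigma(u_i)$ has constant term $0$ and linear term $\lambda_it$. Applying $\sigma$ to $n=H(u_1,\dots,u_r)$, we get
$$\sigma(n)\equiv H(\lambda_1,\dots,\lambda_r)\,t^k\pmod{\mathfrak M}.$$
So $\sigma_k(n)$ is a unit of $O$.

Finally, let $c\in B\setminus\mathfrak m$ be a common denominator of the finitely many $\sigma_j(y)$ with $y\in Y$. Substitute $ct$ for $t$ and restrict to $R$. The result is a positive jet, and its last coefficient at $n$ is $c^k\sigma_k(n)\notin\mathfrak m$.
\end{proof}

\begin{lm}\label{lm:finite}
There are $d\in\N$ and a ring homomorphism $\rho:R\to T_d(D)$ such that $\rho(Y)\subseteq T_d(B)$ and $\rho(n)$ is primitive.
\end{lm}

\begin{proof}
Consider the ideal of $D$ generated by $n$ and by all $\sigma_j(n)$, where $\sigma$ ranges over the positive jets. By Lemma \ref{lm:jet} it lies in no maximal ideal. So finitely many jets $\sigma^1,\dots,\sigma^l$ suffice to generate the unit ideal.

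Substituting the upper triangular nilpotent Jordan block of size $k+1$ for $t$ turns a jet into a homomorphism $R\to T_k(D)$. For $\sigma^i$ it has the block form $y\mapsto\left(\begin{smallmatrix}y&r_i(y)\\0&J_i(y)\end{smallmatrix}\right)$, where $r_i(y)$ is the row of coefficients $\sigma^i_j(y)$, $j\geq1$. Then
$$\rho(y)=\begin{pmatrix}y&r_1(y)&\cdots&r_l(y)\\&J_1(y)&&\\&&\ddots&\\&&&J_l(y)\end{pmatrix},$$
with zeros in the empty blocks, is a homomorphism with the required properties.
\end{proof}

\begin{pro}\label{pro:rho}
Let $\B\models\ISone$ be countable, and let $n\in B$ be nonstandard and rough. Then there are $d\in B$ and a semiring homomorphism $\rho:B\to T_d(B)$ such that $\rho(n)$ is primitive.
\end{pro}

\begin{proof}
By a pp-formula we mean an existentially quantified conjunction of equations in the language $\langle0,1,+,\cdot\rangle$. For a pp-formula $\varphi$, the statement ``$\bar X\in T_d(B)$ and $T_d(B)\models\varphi(\bar X)$'' is expressed in $\B$ by a $\Sigma_1$-formula $\varphi^*(d,\bar X)$, obtained primitive recursively from $\varphi$.

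Enumerate $B$ without repetitions as $y_0=n,y_1,y_2,\dots$. We find $d\in B$ and $M_0,M_1,\ldots\in T_d(B)$, with $M_0$ primitive, such that for all $k\in\N$ and all pp-formulas $\varphi$,
\begin{equation}\label{eq:forth}
\B\models\varphi(y_0,\dots,y_k)\quad\Longrightarrow\quad T_d(B)\models\varphi(M_0,\dots,M_k).
\end{equation}

For $k=0$, consider the conditions ``$X$ is primitive and $\varphi^*(d,X)$'' in the unknowns $d,X$, where $\B\models\varphi(n)$. Given finitely many such $\varphi$, let $Y$ consist of $n$ and of witnesses for their quantifiers. The homomorphism from Lemma \ref{lm:finite} maps these witnesses to witnesses in $T_d(B)$. So the conditions are finitely satisfiable, and Lemma \ref{lm:sat} provides $d$ and $M_0$.

Now keep $d$ fixed and assume \eqref{eq:forth} for $k$. Consider the conditions $\varphi^*(d,M_0,\dots,M_k,X)$, where $\B\models\varphi(y_0,\dots,y_{k+1})$. If $\psi$ is the conjunction of finitely many such $\varphi$, then $(\exists z)\psi(y_0,\dots,y_k,z)$ holds in $\B$ and is equivalent to a pp-formula. By \eqref{eq:forth}, the conditions are finitely satisfiable, and Lemma \ref{lm:sat} provides $M_{k+1}$.

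Put $\rho(y_k)=M_k$. Applying \eqref{eq:forth} to the equations $x=0$, $x=1$, $x+y=z$ and $xy=z$ shows that $\rho$ is a homomorphism.
\end{proof}

Combining the two propositions, we obtain the main result.

\begin{thm}\label{thm:FLT}\
\begin{enumerate}[1)]
\item Every countable nonstandard model $\B\models\ISone$ has a total exponential $e$ such that
$$e(a,n)+e(b,n)=e(c,n)$$
is cofinally solvable for every admissible $n\in B$. If $\B\models\TA$, then the equation has no positive solution for any other $n$.
\item Let $S$ be an $L$-theory consistent with $\ISone$, for instance $S=\TA$. Then ``$S+Exp+e$ is total'' has a model in which Fermat's Last Theorem for $e$ fails.
\end{enumerate}
\end{thm}

\begin{proof}
1) Let $(b_k)_{k\in\N}$ enumerate $B$. Let $(m_k)_{k\in\N}$ list the nonstandard rough elements, each of them infinitely often. Start with the $B$-exponential $e(x,y)=x^y$ of level $\ell_0=2$.

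Suppose that $e$ is defined at level $\ell_k$. Take $\rho$ from Proposition \ref{pro:rho} for $n=m_k$, and use Proposition \ref{pro:ext} with $\Lambda=B$ to extend $e$ to a level $\ell_{k+1}>\max(\ell_k,b_k)$. By Remark \ref{rmk:clear}, $(F_{2m_k})$ now has a primitive solution with $a,b,c>\ell_k$.

The levels are cofinal in $B$, so the union of these extensions gives a total exponential by Lemma \ref{lm:union}. The claim follows from Lemma \ref{lm:adm}.

2) Apply 1) to a countable nonstandard model of $S+\ISone$, and let $n$ be a nonstandard prime.
\end{proof}

\begin{rmk}
Part 2) answers \cite[Open Problem 4.9]{GK17}. The construction also answers \cite[Open Problem 6.2]{GK17}, for every countable nonstandard model of $\ISone$. Indeed, in the proof of Proposition \ref{pro:ext} we have $M_{0j}>0$ for some $j\geq1$. Then $e(q_{2,j},n)$ is divisible by $t^2+1$, which is coprime to the prime $q_{2,j}$. So $e$ is non-diagonal.
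\end{rmk}

\section{Catalan's Conjecture}\label{sect:Catalan}

Catalan's Conjecture for $e$ says that $e(a,n)-e(b,m)=1$ with $a,b,m,n>1$ forces $(a,n,b,m)=(3,2,2,3)$. In $\N$ it is Mih\u ailescu's theorem \cite{Mih04}. If the ABC conjecture is true, it holds in all models of $\TA+Exp$ \cite[Theorem 5.2]{GK17}. The following result uses no unproved hypothesis, and its proof is independent of Section \ref{sect:FLT}.

\begin{thm}\label{thm:Catalan}
For every infinite cardinal $\kappa$ there are a nonstandard model $\B\models\TA$ of cardinality $\kappa$ and a total exponential $e$ on $\B$ such that:
\begin{enumerate}[1)]
\item $(F_n)$ is cofinally solvable for admissible $n$, and has no positive solution for other $n$;
\item Catalan's Conjecture for $e$ holds;
\item for each $y\in B$, the function $x\mapsto e(x,y)$ is definable in $\B$ with parameters.
\end{enumerate}
\end{thm}

We run the construction of Section \ref{sect:general} in the standard model, with triples as exponents. At each step we insert a power of $2$ large enough to prevent new solutions of Catalan's equation. Put
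$$\Lambda=\{(y_0,y_1,y_2)\in\N^3;\ y_0\le y_1\le y_2\},\qquad W=\{z^k\pm1;\ z,k\in\N,\ z,k\geq2\},$$
where $\Lambda$ is a semiring under the coordinatewise operations.

\begin{lm}\label{lm:smooth}
For each $\ell\in\N$, only finitely many elements of $W$ have all prime factors at most $\ell$.
\end{lm}

\begin{proof}
For $k>6$, Zsigmondy's theorem \cite{Zsi92} gives a prime modulo which $z$ has order $k$, and another modulo which it has order $2k$. These primes exceed $k$ and divide $z^k-1$ and $z^k+1$, respectively. So we need only consider $k\le\max(6,\ell)$. For each such $k$ we apply Siegel's theorem \cite{Sie21}: if $f\in\Z[X]$ has at least two distinct roots, then the greatest prime factor of $f(z)$ tends to infinity with $z$.
\end{proof}

\begin{pro}\label{pro:E}
There is a map $E:\Q_{>0}\times\Lambda\to\Q_{>0}$, definable in $\N$, such that:
\begin{enumerate}[a)]
\item $E$ restricts to a $\Lambda$-exponential of level $\ell$ for infinitely many $\ell$;
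\item if $n\in\Lambda$, $n_0\geq2$ and $\gcd(n_1,n_2)=1$, then $E(a,2n)+E(b,2n)=E(c,2n)$ has primitive solutions with $\min(a,b,c)$ arbitrarily large;
\item if $1<x\in\N$, $y\in\Lambda$ and $4\le y_0<y_1$, then $E(x,y)$ is even and does not belong to $W$.
\end{enumerate}
\end{pro}

\begin{proof}
The map
$$\rho(y)=\begin{pmatrix}y_2&y_2-y_1\\0&y_1\end{pmatrix}$$
is a homomorphism $\Lambda\to T_1(\N)$, and $\rho(n)$ is primitive for every $n$ as in b). Fix a recursive list of these $n$ in which each occurs infinitely often. Start at level $2$ with $E(2,y)=2^{y_0}$.

Suppose that $E$ is defined at level $\ell$, and let $n$ be the next entry of the list. Proposition \ref{pro:ext} gives an extension $E'$ to a level $\ell'$, together with $\xi$ and $\eta$. By Lemma \ref{lm:smooth} we can choose a positive multiple $h$ of $n_0$ such that $2^h$ exceeds every element of $W\cap G_{\ell'}$. Let $\tau$ be the automorphism of $G_{\ell'}$ which fixes the primes $p\le\ell$ and sends each prime $\ell<p\le\ell'$ to $2^hp$. Define
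$$E(x,y)=\tau\bigl(E'(\tau^{-1}x,y)\bigr)\qquad\text{for }x\in G_{\ell'}.$$
This agrees with the old $E$ on $G_\ell$, and it inherits (e3), (e4) and (e6) from $E'$.

For a prime $\ell<p\le\ell'$, let $\nu$ be the number of prime factors of $E'(p,y)$, counted with multiplicity. By Proposition \ref{pro:ext} b), all these factors exceed $\ell$, and
\begin{equation}\label{eq:twist}
E(p,y)=2^{h(\nu-y_0)}E'(p,y),\qquad \nu\geq y_1\geq y_0.
\end{equation}
So $E(p,y)\in\N$, and $E$ is a $\Lambda$-exponential of level $\ell'$.

The solution survives this change. We have $E(\tau\xi,n)=2^{hj}E'(\xi,n)$ for some $j\in\Z$. Hence $\tilde\xi=2^{-hj/n_0}\tau\xi$ satisfies $E(\tilde\xi,n)=E'(\xi,n)$, and it differs from $\xi$ only by a power of $2$. The same holds for $\eta$. Remark \ref{rmk:clear} then gives a primitive solution with $a,b,c>\ell$. So the union of all the stages satisfies a) and b).

At each stage, the exponents in the factorizations of the numbers $E(p,y)$ are linear forms in $y_0,y_1,y_2$ with integer coefficients. A stage is therefore described by finitely many integers. If we always make the choice with the least code, the recursion is arithmetical, and $E$ is definable in $\N$.

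It remains to check c). If $x$ is a power of $2$, then $E(x,y)=2^j$ with $j\geq4$, and this is not in $W$ by Mih\u ailescu's theorem. Otherwise, consider the step from $\ell$ to $\ell'$ at which the largest prime factor $p$ of $x$ was added. Then $E(x,y)$ lies in $G_{\ell'}$ and is divisible by $E(p,y)$. Since $y_1>y_0$, it is divisible by $2^h$ by \eqref{eq:twist}. By the choice of $h$, it is not in $W$.
\end{proof}

\begin{lm}\label{lm:emb}
For every infinite $\kappa$ there is a nonstandard $\B\models\TA$ of cardinality $\kappa$ with elementary embeddings $f_0,f_1,f_2:\B\to\B$ such that $f_i(y)<f_j(z)$ whenever $i<j$, $y\in B$ and $z\in B\setminus\N$.
\end{lm}

\begin{proof}
Let $U$ be a non-principal ultrafilter on $\N$, and write $(Ux)$ for ``for $U$-almost all $x$''. Order $I=\Q\times\kappa$ lexicographically and take constants $c_\iota$ for $\iota\in I$. For $\iota_1<\dots<\iota_k$, declare $\varphi(c_{\iota_1},\dots,c_{\iota_k})$ true if
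$$(Ux_1)\cdots(Ux_k)\ \ \N\models\varphi(x_1,\dots,x_k).$$
This defines a complete consistent extension of $\TA$ in which the constants are distinct, nonstandard and order indiscernible. In a model of this theory, let $\B$ be the closure of the constants under definable functions. It is an elementary submodel of cardinality $\kappa$.

The order $I$ contains three copies $I_0<I_1<I_2$ of itself. The isomorphisms $I\to I_i$ induce elementary embeddings $f_i$. For $i,j,y,z$ as in the statement, write $f_i(y)=s(\bar c)$ and $f_j(z)=s'(\bar c')$. Here $s,s'$ are definable functions, and $\bar c,\bar c'$ have increasing indices from $I_i,I_j$, respectively. As $f_j(z)$ is nonstandard, $(U\bar x')\,r<s'(\bar x')$ holds for every $r\in\N$. Hence $(U\bar x)(U\bar x')\,s(\bar x)<s'(\bar x')$, which says that $f_i(y)<f_j(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Catalan}]
Take $\B$ and $f_0,f_1,f_2$ from Lemma \ref{lm:emb}, and interpret $\Lambda$, $W$ and $E$ in $\B$. Properties a)--c) of Proposition \ref{pro:E} are first-order, so they hold in $\B$. The map $f=(f_0,f_1,f_2)$ is a semiring homomorphism $B\to\Lambda^{\B}$. Put
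$$e(x,y)=E(x,f(y)).$$
By a) and Lemma \ref{lm:union}, this gives a total exponential. It clearly satisfies 3).

Let $m$ be nonstandard and rough, with least prime factor $p$. Then $p$ is nonstandard, and the least prime factor of $f_2(m)$ is $f_2(p)>f_1(m)$. So $f_1(m)$ and $f_2(m)$ are coprime, and $(F_{2m})$ is cofinally solvable by b). Now 1) follows from Lemma \ref{lm:adm}.

Finally, suppose that $e(a,n)-e(b,m)=\pm1$, where $a,b,m,n>1$ and $n$ is nonstandard. Then $4\le f_0(n)<f_1(n)$, so $e(a,n)$ is even and lies outside $W^{\B}$ by c). If $m$ is nonstandard, then $e(b,m)$ is even as well, which is impossible. If $m$ is standard, then $e(a,n)=b^m\pm1\in W^{\B}$, which is also impossible. So both exponents in a solution of Catalan's equation are standard, and 2) follows from Mih\u ailescu's theorem.
\end{proof}

\section{Injectivity and monotonicity}\label{sect:limits}

We finish with two restrictions on possible strengthenings. In the model of \cite{GK17} one has $e(2,Q)=e(3,Q)=e(5,Q)$ for many $Q>0$, and this lets a single triple solve $(F_{Q+1})$ for all of them. No total exponential behaves in this way.

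\begin{lm}\label{lm:inj}
If $e$ is a total exponential on $\B$ and $m>0$, then $x\mapsto e(x,m)$ is injective on $G$.
\end{lm}

\begin{proof}
The number $m$ is the product of an odd number and a power of $2$. By (e6) we may therefore assume that $m$ is coprime to some $r\in\{2,3\}$. Choose $u,w\in B$ with $ru=1+mw$.

Suppose that $e(x,m)=1$ and $x\neq1$. Write $x=x_0^g$, where $g>0$ and the exponents in the factorization of $x_0$ have greatest common divisor $1$. By (e5), $e(x_0,m)^g=1$, so $e(x_0,m)=1$. Then $e(x_0,u)^r=x_0\,e(e(x_0,m),w)=x_0$. Thus $x_0$ is an $r$-th power, a contradiction.
\end{proof}

\begin{pro}
Let $e$ be a total exponential on $\B\models\TA$. Suppose that one positive triple $(a,b,c)$ solves $(F_n)$ for infinitely many $n$. Then the number of rational points on the curves $\alpha X^4+\beta Y^4=1$, with $\alpha,\beta\in\Q_{>0}$, is unbounded.
\end{pro}

\begin{proof}
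Infinitely many of these $n$ have the form $4m+r$ with the same $r<4$. Each of them gives a point $(e(a/c,m),e(b/c,m))$ on the curve over $F$ with $\alpha=(a/c)^r$ and $\beta=(b/c)^r$. Since $a\neq c$, the points are distinct by Lemma \ref{lm:inj}. So for each standard $k$, the sentence saying that some such curve has at least $k$ rational points holds in $\B$, and hence in $\N$.
\end{proof}

These curves have genus $3$. The conclusion would contradict the conjecture that the number of rational points on a curve over $\Q$ of genus $g\geq2$ is bounded in terms of $g$. That conjecture follows from the weak Lang conjecture \cite{CHM97}.

The second restriction concerns the order, which $Exp$ does not mention. It rests on the classical fact that monotone multiplicative functions are powers (cf.\ \cite{Erd46}).

\begin{pro}
Let $e$ be a total exponential on $\B\models\TA$ such that $x\le x'$ implies $e(x,y)\le e(x',y)$. Then Fermat's Last Theorem for $e$ holds.
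\end{pro}

\begin{proof}
We first work in $\N$. Let $x,u,u_2,u_3,u_5$ be positive integers. Suppose that for each $(z,w)\in\{(3,u_3),(5,u_5),(x,u)\}$ and all $i,j$,
$$2^i\le z^j\ \Rightarrow\ u_2^i\le w^j\qquad\text{and}\qquad 2^i\geq z^j\ \Rightarrow\ u_2^i\geq w^j.$$
Approximating $\log_2z$ by fractions $i/j$ gives $w=z^\lambda$, where $\lambda=\log_2u_2$. By the six exponentials theorem \cite[Chapter II]{Lan66}, if $2^\lambda$, $3^\lambda$ and $5^\lambda$ are integers, then $\lambda\in\N$. So $u_2=2^\lambda$ and $u=x^\lambda$ for some $\lambda\in\N$.

This implication is first-order, so it holds in $\B$. By (e5) and monotonicity it applies to $u_p=e(p,y)$ and $u=e(x,y)$. Thus for each $y$ there is $f(y)\in B$ with $e(x,y)=x^{f(y)}$ for all $x>0$. If $n\geq3$, then $8\mid e(2,n)$, and so $f(n)\geq3$. Wiles's theorem in $\B$ now excludes positive solutions of $(F_n)$.
\end{proof}

Theorem \ref{thm:FLT} covers all countable nonstandard models, while Theorem \ref{thm:Catalan} covers only particular uncountable ones. Also, Theorem \ref{thm:Catalan} concerns the truth of Catalan's Conjecture in the models we construct, and not its provability. Two questions therefore remain.

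\begin{open}
Does every uncountable model of $\TA$ carry a total exponential violating FLT? Can one show, without the ABC conjecture, that every total exponential on a model of $\TA$ satisfies Catalan's Conjecture?
\end{open}

\end{document}
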